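\documentclass[11pt]{amsart}

\usepackage{amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ocl}{\Omega^1_{\mathrm{cl}}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{empt}[theorem]{}

\numberwithin{equation}{section}

\begin{document}

\title[Classification of symplectic toric stacks]{Marked gerbes and the
classification of symplectic toric stacks}
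\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify symplectic toric stacks for proper actions of stacky tori,
allowing non-abelian isotropy and non-proper moment maps. This includes all
symplectic toric Deligne--Mumford stacks in the sense of Lerman and Malkin.
As an application we determine exactly which of them are obtained by the
Lerman--Malkin construction; every compact connected one is.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper has two aims. The first is to classify the symplectic toric
Deligne--Mumford (DM) stacks of Lerman and Malkin \cite{LM}. Their
Theorem~5.4 constructs such stacks as symplectic quotients
$\C^N/\!\!/_a\widehat A$, where $\widehat A$ is an extension of a closed
subgroup of the standard torus by an arbitrary finite group $\Gamma$. It does
not say which stacks arise in this way, when two of them are isomorphic, or
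what the remaining ones look like. We settle these three questions. The
second aim is to deduce the answers from a single theorem, which allows at
the same time non-abelian isotropy, a non-proper moment map, and a stacky
torus $\bG=[V/Q]$ in place of a compact one.

The idea is to divide the toric stack $\cX$ by the vector space $V$ rather
than by the torus. The orbit space $W$ is a manifold with corners, and over
its interior $\cX/V$ is a gerbe. The isotropy group $E$ of this gerbe is a
discrete group containing $Q$ as a central subgroup of finite index. The
circle that collapses over a facet $F$ of $W$ singles out a central element
$e_F$ of $E$. We call the resulting structure a \emph{marked gerbe}. The main
result, Theorem~\ref{thm:main}, is a bijection between isomorphism classes
\[
\{\text{symplectic toric $\bG$-stacks over }W\to V^*\}
\ \longleftrightarrow\
\{\text{marked gerbes on }W\}\times H^2(W;\R).
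\]
If $\cX$ is connected and its moment map is proper, the data reduce to a
convex polyhedral set, the group $E$ and the elements $e_F$. In particular a
compact connected symplectic toric DM stack is the same thing as a labelled
polytope, a finite group, and a central element of that group for each facet.

Here is the plan. In Section~\ref{sec:actions} we define symplectic toric
stacks and construct a family of models. In Section~\ref{sec:local} we show
that every toric stack is locally a model, and we find all isomorphisms and
2-isomorphisms between local models.

In Section~\ref{sec:global} we prove the classification. Delzant \cite{De}
classified compact symplectic toric manifolds, and Lerman and Tolman
\cite{LT} compact effective orbifolds. Two later theorems go further, in
different directions. Karshon and Lerman \cite{KL} classified non-compact
toric \emph{manifolds}. Hoffman \cite{Ho}, building on \cite{Pr,HS},
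classified \emph{compact} toric stacks for stacky tori. The stacks in his
list are those with $W$ compact and $E=Q$, so their isotropy groups are
abelian. (His axioms are phrased differently from ours, and we compare only
the resulting stacks.) Theorem~\ref{thm:main} covers both families. Its proof
uses the sheaf-theoretic method of \cite{Du,LT,KL}, and the class in
$H^2(W;\R)$ is the horizontal class of \cite{KL}. Stacks and gerbes over the
orbit space were used to organize toric manifolds by Lerman \cite{Le}, and by
Mol \cite{Mo}, who classifies multiplicity-free actions of symplectic
groupoids on manifolds.

In Section~\ref{sec:DM} we return to DM stacks with an action of a compact
torus. For abelian $\Gamma$ our combinatorial data are those of the stacky
fans of Borisov, Chen and Smith \cite{BCS} and the stacky polytopes of Sakai
\cite{Sa}; the corresponding abelian gerbes are studied in \cite{FMN,Ji}. For
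arbitrary $\Gamma$ we show that a connected toric DM stack is a
Lerman--Malkin quotient if and only if its moment map is proper and its set
of fixed points is finite and non-empty. For manifolds, quotients of $\C^N$
were characterized by Karshon, Lerman and Woodward \cite[\S6]{KL}. Finally,
it is observed in \cite{LM} that these quotients can be non-trivial gerbes,
and we determine exactly when they are.

\section{Hamiltonian actions of stacky tori}\label{sec:actions}

\begin{empt}\textbf{Conventions.}\quad
Manifolds are Hausdorff and second countable, and stacks are differentiable.
A stack is \emph{\'etale} if its isotropy groups are discrete, and \emph{DM}
if it is \'etale and proper. Forms and vector fields on \'etale stacks are as
in \cite{LM,HS}. In particular, if a Lie group $K$ acts on $M$ with discrete
stabilizers, a symplectic form on $[M/K]$ is a closed invariant 2-form on $M$
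whose kernel is the tangent distribution of the orbits. Moment maps satisfy
$\iota_v\omega=d\langle\mu,v\rangle$.

For a finite set $J$, the torus $T^J=\R^J/\Z^J$ acts on $\C^J$ in the
standard way, and $\epsilon_j$ is the standard basis of $\R^J$. We normalize
$\omega_{\C^J}=\frac1{2\pi\sqrt{-1}}\sum dz_j\wedge d\bar z_j$, so that the
moment map is $(|z_j|^2)_{j\in J}$.
\end{empt}

\begin{empt}\textbf{Stacky tori and their actions.}\quad
Fix a real vector space $V$ of dimension $n$, a countable abelian group $Q$
and a homomorphism $\partial:Q\to V$, and write $\bG=[V/Q]$. The stacky tori
of \cite{HS,Ho} are those with $Q$ finitely generated and $\partial Q$
spanning $V$. We need neither condition.

An action of $V$ on a stack $\cX$ is a principal $V$-bundle $\cX\to\cR$ over
a stack $\cR=\cX/V$. In a presentation $R_1\rightrightarrows R_0$ of $\cR$
the bundle is given by a smooth cocycle $c:R_1\to V$. Then $\cX$ is presented
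by $V\times R_1\rightrightarrows V\times R_0$, where $(v,r)$ is an arrow from
$(v,s(r))$ to $(v-c(r),t(r))$.

An \emph{action of $\bG$} is an action of $V$ together with a homomorphism
$\nu:Q\to\mathrm{Aut}(\id_\cR)$ such that $c\circ\nu(q)=\partial q$. Thus
$\nu(q):R_0\to R_1$ is a family of isotropy elements commuting with all
arrows. This amounts to a strict action of the crossed module $Q\to V$, as in
\cite{HS}. The action is \emph{proper} if $Q$ acts freely and properly on
$R_1$ and the groupoid $R_1/Q\rightrightarrows R_0$ is proper. This groupoid
then presents a proper stack $\cY=\cX/\bG$, and $\cR\to\cY$ is a gerbe banded
by $Q$.
\end{empt}

\begin{definition}\label{def:toric}
A \emph{symplectic toric $\bG$-stack} is an \'etale symplectic stack
$(\cX,\omega)$ of dimension $2n$ with a proper action of $\bG$ and an
invariant moment map $\mu:\cX\to V^*$, such that no non-zero $v\in V$
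generates the zero vector field on a connected component of $\cX$.

An \emph{isomorphism} is an equivalence $\cR\to\cR'$ intertwining $\nu$ and
$\nu'$, together with an isomorphism of $V$-bundles over it which preserves
$\omega$ and $\mu$. A \emph{2-isomorphism} is a natural transformation
compatible with the bundle isomorphisms.
\end{definition}

The orbit space $W$ of $\cR$ is also that of the proper stack $\cY$, so it is
Hausdorff and second countable. The moment map descends to the \emph{orbital
moment map} $\psi:W\to V^*$. For a compact torus the above definitions reduce
to the usual ones.

\begin{lemma}\label{lem:compact}
Let $Q=\Lambda$ be a lattice in $V$ and $G=V/\Lambda$. Actions of $G$ in the
sense of \cite{Ro,LM} are the same as actions of $\bG$, with the same
equivariant equivalences. An action on an \'etale stack $\cX$ is proper if
and only if $\cX$ is DM.
\end{lemma}

\begin{proof}
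An action of $G$ is a principal $G$-bundle $\cX\to\cY$. In a suitable
presentation it is given by a cocycle $\bar c:Y_1\to G$. Put $R_0=Y_0$ and
\[
R_1=\{(r,v)\in Y_1\times V\mid \bar c(r)=v \bmod\Lambda\},\qquad
c(r,v)=v,\qquad \nu(q)=(1,q).
\]
Conversely, given $(R_\bullet,c,\nu)$, the map $c$ is $\Lambda$-equivariant.
So $\Lambda$ acts freely and properly on $R_1$, and $c$ descends to a
$G$-valued cocycle on $Y_1=R_1/\Lambda$. These constructions are mutually
inverse. They are functorial, since intrinsically $\cR=\cY\times_{BG}BV$ and
$\cY$ is the rigidification of $\cR$ along $\Lambda$ \cite[\S5]{Ro}. The
groupoids $V\times R_\bullet$ and $G\times Y_\bullet$ both present $\cX$. As
$G$ is compact, $G\times Y_\bullet$ is proper if and only if $Y_\bullet$ is.
\end{proof}

\begin{empt}\textbf{The models.}\label{models}\quad
A \emph{$Q$-group} is a discrete group $E$ containing $Q$ as a central
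subgroup of finite index. Isomorphisms of $Q$-groups are required to be the
identity on $Q$. If $d=[E:Q]$, the transfer $\gamma\mapsto\gamma^d$ is a
homomorphism $E\to Q$. Hence $\gamma\mapsto\partial(\gamma^d)/d$ is a
homomorphism $E\to V$ extending $\partial$. It is clearly the only one, and
we denote it by $\partial$ as well.

Let $E$ be a $Q$-group and $J$ a finite set. Choose elements $e_j$ of the
centre $Z(E)$ and real numbers $\lambda_j$, for $j\in J$. Put
$b_j=\partial e_j$ and $\ell_j(\xi)=\langle\xi,b_j\rangle-\lambda_j$. Let $U$
be a relatively open subset of $\{\xi\in V^*\mid \ell_j(\xi)\ge0\text{ for all }j\}$
such that
\begin{equation}\label{eq:regular}
\text{for each $\xi\in U$ the vectors $b_j$ with $\ell_j(\xi)=0$ are linearly
independent.}
\end{equation}
Define a Lie group
\[
K=(E\times\R^J)\Big/\Big\{\Big(\prod e_j^{-m_j},\,m\Big)\ \Big|\ m\in\Z^J\Big\}.
\]
Its identity component is central, $\exp\epsilon_j=e_j$, and $K/Q$ is
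compact. There are homomorphisms
\[
\chi:K\to T^J,\quad \chi[\gamma,y]=y\bmod\Z^J,\qquad\qquad
\rho:K\to V,\quad \rho[\gamma,y]=\partial\gamma+\sum y_jb_j,
\]
and $\ker\chi=E$. Let $K$ act on $V\times V^*\times\C^J$ by
$g\cdot(v,\xi,z)=(v-\rho(g),\xi,\chi(g)z)$. For the form
$\langle dv\wedge d\xi\rangle+\omega_{\C^J}$ this action has moment map
$(|z_j|^2-\ell_j(\xi))_{j\in J}$. The part of the zero level lying over $U$
is $V\times S$, where
\[
S=\{(\xi,z)\in U\times\C^J\mid |z_j|^2=\ell_j(\xi)\text{ for all }j\}.
\]
By \eqref{eq:regular} the stabilizers on $V\times S$ are discrete. So the
level is regular, and
\[
\cM(U,E,e)=[(V\times S)/K]
\]
is an \'etale symplectic stack of dimension $2n$. Translations of $V$ and the
inclusion $Q\subset K$ define a proper $\bG$-action on it, with $\cR=[S/K]$,
$\cY=[S/(K/Q)]$ and moment map $\xi$. The orbit space is $U$. The action is
locally free over the interior $U^\circ$, which is dense, so $\cM(U,E,e)$ is
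toric. This construction is a common extension of those in
\cite{De,Pr,LM,Ho}.

Inequalities that are strict on $U$ may be discarded. Indeed, suppose that
$\ell_j>0$ on $U$ for all $j$ outside a subset $I$. Let $S_I$ and $K_I$ be
built from the indices in $I$. Then $K_I=\chi^{-1}(T^I)$, and
\begin{equation}\label{eq:shrink}
S_I\to S,\qquad (\xi,(z_j)_{j\in I})\mapsto
\Big(\xi,(z_j)_{j\in I},\big(\sqrt{\ell_j(\xi)}\big)_{j\notin I}\Big)
\end{equation}
defines a Morita equivalence $K_I\ltimes S_I\to K\ltimes S$. It is an
isomorphism of the two models, and it is the identity on $E$. Taking
$I=\emptyset$ over $U^\circ$ we get
\begin{equation}\label{eq:interior}
\cM|_{U^\circ}=[(V\times U^\circ)/E],\qquad
\omega=\langle dv\wedge d\xi\rangle,\qquad
\cR|_{U^\circ}=U^\circ\times BE .
\end{equation}
\end{empt}

\section{Local structure of symplectic toric stacks}\label{sec:local}

\begin{empt}\textbf{Corners and local models.}\quad
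A \emph{corner centred at $\xi_0$} is a convex, relatively open neighbourhood
$U$ of $\xi_0$ in a cone
$\{\xi\mid\langle\xi-\xi_0,u_j\rangle\ge0,\ 1\le j\le k\}$, where
$u_1,\dots,u_k\in V$ are linearly independent. A \emph{local model} over $U$
is a model with $J=\{1,\dots,k\}$, $b_j\in\R_{>0}u_j$ and $\ell_j(\xi_0)=0$.
In a local model $s_0=(\xi_0,0)\in S$ is fixed by $K$, and the maps
$(\xi,z)\mapsto(\xi_0+t^2(\xi-\xi_0),tz)$, $0\le t\le1$, contract $S$ to
$s_0$. By \eqref{eq:shrink}, the restriction of any model to a small corner
centred at any of its points is a local model.

We shall twice use the following averaging argument. Let a compact group $L$
act on a manifold $D$, and let $a$ be a smooth vector-valued cocycle on
$L\times D$, so that $a(gg',s)=a(g,g's)+a(g',s)$. Then
\begin{equation}\label{eq:average}
a(g,s)=u(gs)-u(s),\qquad\text{where}\quad u(s)=-\int_La(g,s)\,dg .
\end{equation}
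\end{empt}

\begin{proposition}\label{prop:normal}
Let $\cX$ be a symplectic toric $\bG$-stack. Every point $w$ of its orbit
space has an open neighbourhood which $\psi$ maps homeomorphically onto a
corner centred at $\xi_0=\psi(w)$, and over which $\cX$ is isomorphic to a
local model.
\end{proposition}

\begin{proof}
\emph{Step 1: a chart.} By the linearization theorem \cite{Zu,CS}, the proper
stack $\cY$ is equivalent near $w$ to $[D/L]$. Here $L$ is the compact
isotropy group of $w$, and $D$ is an open ball in an orthogonal
representation of $L$, with centre corresponding to $w$. Since $H^2(D;Q)=0$,
the map $D\to\cY$ lifts to the gerbe $\cR$. The lift is an atlas of $\cR$
near $w$, and $D\times_\cR D$ is a principal $Q$-covering of $L\times D$. Let
$K$ be its part over $L\times\{0\}$. This is the isotropy group of $0$, a
central extension of $L$ by $Q$. As $D$ is contractible, the covering is
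identified with $K\times D$. By uniqueness of lifts its multiplication is
that of $K\ltimes D$, and $\nu$ is the inclusion $Q\subset K$.

The $V$-bundle is given by a cocycle $c:K\times D\to V$ with
$c(q,s)=\partial q$. Then $\rho=c(\cdot,0)$ is a homomorphism extending
$\partial$, and the cocycle $c-\rho$ descends to $L\times D$. By
\eqref{eq:average} it is a coboundary. So we may assume that near $w$
\[
\cX=[(V\times D)/K],\qquad g\cdot(v,s)=(v-\rho(g),gs).
\]
Since $\cX$ is \'etale, $\ker\rho$ is discrete, so the derivative
$\rho:\mathfrak k\to V$ is injective. Since $\rho\circ\mathrm{Ad}_g=\rho$,
the identity component of $K$ is central. Put $k=\dim K$.

\emph{Step 2: no non-zero $v\in V$ vanishes on a non-empty open substack.} In
the above chart the vector field of $v$ vanishes at a point over $s\in D$
exactly when $v=\rho(y)$ for some $y\in\mathfrak k$ with $y_D(s)=0$. The set
of such $s$ is either empty or the intersection of $D$ with a linear
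subspace. Hence the interior of the zero set of $v$ is closed. It is
therefore a union of components of $\cX$, and it is empty by
Definition~\ref{def:toric}.

\emph{Step 3: the symplectic form.} In the chart, $\mu$ is a $K$-invariant
function on $D$. The form $\omega-\langle dv\wedge d\mu\rangle$ is closed and
is annihilated by all $\iota_v$. So
\[
\omega=\langle dv\wedge d\mu\rangle+\sigma
\]
for a closed invariant form $\sigma$ on $D$. The kernel of $\omega$ consists
of the vectors $(-\rho(y),y_D)$, $y\in\mathfrak k$. It follows that
$\iota_{y_D}\sigma=d\langle\mu,\rho(y)\rangle$.

Write $V=V'\oplus\rho(\mathfrak k)$, and let $T'$ be the quotient of $V'$ by
some lattice. The submanifold $V'\times D$ is complementary to $\ker\omega$.
So $\omega$ restricts to a symplectic form on it, which descends to
$T'\times D$. The compact group $T'\times L$ acts on $T'\times D$ factor by
factor. Its moment map is $\mu$, once $V'\oplus\mathfrak k$ is identified
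with $V$. The orbit $T'\times\{0\}$ is isotropic and has stabilizer $L$.

By the equivariant isotropic embedding theorem \cite{GS}, a neighbourhood of
this orbit is equivariantly symplectomorphic to a neighbourhood of $T'$ in
$T^*T'\times\Sigma$, where $\Sigma$ is the symplectic normal representation
of $L$. We have $\dim\Sigma=2n-2(n-k)=2k$. So for a small invariant convex
neighbourhood $D'$ of $0$ in $V'^*\times\Sigma$ we get a symplectic open
embedding
\[
T'\times D'\to T'\times D,\qquad (t,s)\mapsto(t+h(s),\varphi(s)),
\]
where $\varphi$ is $L$-equivariant, $h$ is $L$-invariant, and both vanish at
$0$. The lift of $h$ to $V'$ with $h(0)=0$ is again invariant. Hence
$(v,s)\mapsto(v+h(s),\varphi(s))$ is a $V\times K$-equivariant open embedding
$V\times D'\to V\times D$. We use it as a new chart. In this chart $\sigma$
is the symplectic form of $\Sigma$, and $\mu-\xi_0$ is the standard moment
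map of $T^*T'\times\Sigma$.

\emph{Step 4: the group.} By Step 2 the algebra $\mathfrak k$ acts faithfully
on $\Sigma$. Choose an invariant compatible complex structure on $\Sigma$.
The $k$ weights of the torus $L^0$ span $\mathfrak k^*$, so they form a basis
and are distinct. Since $L^0$ is central, $L$ preserves the weight lines.
Thus $\Sigma\cong(\C^k,\omega_{\C^k})$, with $K$ acting through a
homomorphism $\chi:K\to T^k$ whose derivative is an isomorphism. We use this
derivative to identify $\mathfrak k$ with $\R^k$.

The group $E=\ker\chi$ is discrete and $E/Q=\ker(L\to T^k)$ is finite, so $E$
is a $Q$-group and $\rho|_E=\partial$. The elements $e_j=\exp\epsilon_j$ lie
in $Z(E)$. The homomorphism $E\times\R^k\to K$,
$(\gamma,y)\mapsto\gamma\exp y$, identifies $K$, $\chi$ and $\rho$ with those
of \ref{models}. In the coordinates $(\eta,z)\in V'^*\times\C^k$ we have
\[
\omega=\langle dv\wedge d\mu\rangle+\omega_{\C^k},\qquad
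(\mu-\xi_0)|_{V'}=\eta,\qquad \langle\mu-\xi_0,b_j\rangle=|z_j|^2 .
\]
Shrink $D'$ to a product of a ball in $V'^*$ and a polydisc. Then $\mu(D')$
is a corner, and $(\eta,z)\mapsto(\mu(\eta,z),z)$ identifies the chart with a
local model.
\end{proof}

\begin{empt}\textbf{Isomorphisms of local models.}\quad
Let $\cM=\cM(U,E,e)$ and $\cM'=\cM(U,E',e')$ be local models over the same
corner. Suppose that $\alpha:E\to E'$ is an isomorphism of $Q$-groups with
$\alpha(e_j)=e_j'$ for all $j$. Then $b_j=b_j'$ and $S=S'$, and $\alpha$
extends to an isomorphism $K\to K'$ intertwining $\chi,\rho$ with
$\chi',\rho'$. For a smooth map $f:U\to V$, the $\alpha$-equivariant map
\[
(v,\xi,z)\mapsto(v+f(\xi),\xi,z)
\]
induces an equivalence of $\bG$-stacks $\Phi_{\alpha,f}:\cM\to\cM'$. We have
$\Phi_{\alpha,f}^*\omega'-\omega=d\langle f,d\xi\rangle$. So
$\Phi_{\alpha,f}$ is an isomorphism of toric stacks exactly when the 1-form
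$\langle f,d\xi\rangle$ is closed.
\end{empt}

\begin{proposition}\label{prop:iso}
Let $\cM$ and $\cM'$ be local models over the same corner.
\begin{enumerate}
\item Every isomorphism $\cM\to\cM'$ is 2-isomorphic to some
$\Phi_{\alpha,f}$.
\item The 2-isomorphisms $\Phi_{\alpha,f}\Rightarrow\Phi_{\alpha',f'}$ are
the elements $\gamma\in E'$ such that $\alpha'=\gamma\alpha\gamma^{-1}$ and
$f'=f-\partial\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Principal $K'$-bundles over the contractible manifold $S$ are trivial. So
the equivalence $[S/K]\to[S'/K']$ is given by a smooth map
$\varphi:S\to S'$ and a cocycle $a:K\times S\to K'$, with
$\varphi(gs)=a(g,s)\varphi(s)$ and $a(q,s)=q$ for $q\in Q$. The moment map is
preserved, so $\varphi(s_0)=s_0'$. Hence $\alpha=a(\cdot,s_0)$ is an
isomorphism $K\to K'$ which is the identity on $Q$.

Since $S$ is contractible, there is a unique smooth map
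$\tilde a:K\times S\to\R^k$ with
\[
a(g,s)=\alpha(g)\exp\tilde a(g,s),\qquad \tilde a(g,s_0)=0 .
\]
The identity component of $K'$ is central. So the failure of the cocycle
identity for $\tilde a$ lies in the discrete group $\ker\exp$. It vanishes at
$s_0$, and hence everywhere. Also $\tilde a(q,s)=0$, so $\tilde a$ descends
to the compact group $K/Q$. Take $u$ as in \eqref{eq:average} and apply the
natural transformation $\exp(-u)$. We may then assume that
$a(g,s)=\alpha(g)$.

The bundle isomorphism now has the form
$(v,s)\mapsto(v+f(s),\varphi(s))$, where
\[
f(gs)-\rho(g)=f(s)-\rho'(\alpha(g)).
\]
Setting $s=s_0$ gives $\rho'\alpha=\rho$, and so $f$ is invariant.

Write $\varphi=(\xi,\varphi_1,\dots,\varphi_k)$ and $b_j'=c_jb_j$ with
$c_j>0$. Then $|\varphi_j|^2=c_j|z_j|^2$. Hence the differential of
$\varphi_j$ at $s_0$ is a non-zero multiple of $dz_j$ or of $d\bar z_j$. By
equivariance $\chi_j'\alpha=\chi_j^{\pm1}$, so the derivative of $\alpha$
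sends $\epsilon_j$ to $\pm\epsilon_j$. Now $\rho'\alpha=\rho$ gives
$b_j=\pm c_jb_j$. Therefore all the signs are $+$ and $c_j=1$. It follows
that $S=S'$, $\chi'\alpha=\chi$, $\alpha(E)=E'$ and $\alpha(e_j)=e_j'$.

On the real locus $z\in\R^k$ the function $\varphi_j$ is odd in $z_j$ and
even in the other $z_i$. A smooth function which is even in each of
$z_1,\dots,z_k$ is a smooth function of $z_1^2,\dots,z_k^2$ and the remaining
variables \cite{Sch}. Together with equivariance this gives
$\varphi_j=z_jh_j(\xi)$, with $h_j$ smooth on $U$ and $|h_j|=1$. As $U$ is
convex, $(h_1,\dots,h_k)=\chi'(\exp u')$ for a smooth map $u':U\to\R^k$. The
natural transformation $\exp(-u')$ is central and invariant. It leaves
$\alpha$ unchanged and turns $\varphi$ into the identity. The new function
$f$ is still invariant, so it is a smooth function of $\xi$, again by
\cite{Sch}. We have arrived at $\Phi_{\alpha,f}$.

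(2) A 2-isomorphism is given by a smooth map $\gamma:S\to K'$ with
$\gamma(s)s=s$. On the dense set where no $z_j$ vanishes this forces
$\gamma(s)\in E'$. Since $E'$ is closed and discrete and $S$ is connected,
$\gamma$ is a constant element of $E'$. Naturality says that
$\alpha'=\gamma\alpha\gamma^{-1}$. Compatibility with the bundle maps says
that $f'=f-\partial\gamma$.
\end{proof}

\section{Marked gerbes and the classification}\label{sec:global}

\begin{empt}\textbf{Orbit spaces.}\quad
Let $W$ be a Hausdorff second countable space. We call $\psi:W\to V^*$ a
\emph{simple local embedding} if every $w\in W$ has an open neighbourhood
which $\psi$ maps homeomorphically onto a corner centred at $\psi(w)$. We
identify such neighbourhoods with their images. They make $W$ a manifold with
corners. We write $W^\circ$ for its interior, and we call the connected
components of its codimension one stratum \emph{facets}. Each facet has an
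inward normal in $V$, well defined up to a positive factor. The interior of a
corner is convex, so restriction is an isomorphism
\begin{equation}\label{eq:restrict}
H^i(W;A)\cong H^i(W^\circ;A)
\end{equation}
for every abelian group $A$. For the same reason every local system on
$W^\circ$ extends uniquely to $W$.

By Proposition~\ref{prop:normal}, every orbital moment map is a simple local
embedding. A toric stack \emph{over $\psi$} is a toric stack together with an
identification of its orbit space with $W$ under which the orbital moment map
becomes $\psi$. Isomorphisms over $\psi$ are required to induce the identity
on $W$.
\end{empt}

\begin{definition}\label{def:marked}
Let $\psi:W\to V^*$ be a simple local embedding. Consider a gerbe $\cG$ over
$W^\circ$ with a homomorphism $Q\to\mathrm{Aut}(\id_\cG)$, which is locally
of the form $U\times BE$ for a $Q$-group $E$. Its \emph{centre} is the sheaf
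of automorphisms of $\id_\cG$. This is a local system with stalk $Z(E)$. We
extend it to $W$, and note that $\partial$ maps it to $V$.

A \emph{marking} of $\cG$ assigns to each facet $F$ a section $e_F$ of the
centre over $F$, such that $\partial e_F$ is a non-zero inward normal to $F$.
An \emph{equivalence of marked gerbes} is an equivalence over $W^\circ$ which
preserves the homomorphisms from $Q$ and the markings.
\end{definition}

Over a contractible manifold such a gerbe is a product. So on a corner, or on
any convex $W$, a marked gerbe is just a $Q$-group $E$ with a central element
$e_F$ for each facet, such that $\partial e_F$ is an inward normal.
Equivalences are given, up to 2-isomorphism, by isomorphisms
$\alpha:E\to E'$ of $Q$-groups with $\alpha(e_F)=e_F'$. The 2-isomorphisms
$\alpha\Rightarrow\alpha'$ are the $\gamma\in E'$ with
$\alpha'=\gamma\alpha\gamma^{-1}$.

\begin{empt}\textbf{The invariants.}\label{invariants}\quad
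Let $\cX$ be a toric stack over $\psi$. By \eqref{eq:interior},
$\cG(\cX)=\cR|_{W^\circ}$ is a gerbe of the above kind. In a local model we
mark the $j$-th facet by $e_j$. To compare two charts at a point of a facet,
restrict both to a common corner centred at that point, using
\eqref{eq:shrink}. Proposition~\ref{prop:iso}(1) then shows that the two
markings agree. It also shows that isomorphisms preserve markings. Thus
$\cG(\cX)$ is a marked gerbe, functorially in $\cX$. On local models this
functor sends $\Phi_{\alpha,f}$ to $\alpha$, and the 2-isomorphism $\gamma$
to $\gamma$.

In the chart \eqref{eq:interior} the form $dv$ is a connection on the
$V$-bundle $\cX|_{W^\circ}\to\cG(\cX)$. A partition of unity on $W^\circ$
gives a global connection $\theta$. Locally $\theta=dv+\theta'$, with
$\theta'$ a $V$-valued 1-form on $W^\circ$, and then
$\omega+d\langle\psi,\theta\rangle=d\langle\psi,\theta'\rangle$. So
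$\omega+d\langle\psi,\theta\rangle$ is the pullback of a closed 2-form on
$W^\circ$. Changing $\theta$ changes this form by an exact one. We denote its
class by
\[
\kappa(\cX)\in H^2(W^\circ;\R)=H^2(W;\R).
\]
\end{empt}

\begin{empt}\textbf{Realizations of a marked gerbe.}\quad
Fix a marked gerbe $\cG$ on $W$. For an open set $U\subset W$ we define a
groupoid $\fT(U)$. An object is a toric stack $\cX$ over $\psi|_U$ with an
equivalence of marked gerbes $\phi:\cG(\cX)\to\cG|_{U^\circ}$. An arrow
$(\cX,\phi)\to(\cX',\phi')$ is an isomorphism $\Phi$ over $\psi|_U$ with a
2-isomorphism $\tau:\phi'\circ\cG(\Phi)\Rightarrow\phi$. Two arrows are
identified if there is a 2-isomorphism $\Phi\Rightarrow\Phi'$ compatible with
$\tau$ and $\tau'$.

Let $\Ocl$ be the sheaf of closed 1-forms on $W$. Note that every 1-form on
$U$ equals $\langle f,d\psi\rangle$ for a unique smooth map $f:U\to V$.
\end{empt}

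\begin{lemma}\label{lem:gerbe}
$\fT$ is a gerbe on $W$ banded by $\Ocl$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:iso}, a 2-isomorphism between isomorphisms of toric
stacks is determined by the 2-isomorphism it induces on gerbes. Hence the
2-isomorphism identifying two arrows of $\fT$ is unique. It follows that
local arrows which agree on overlaps glue uniquely.

Consider a descent datum $(\cX_i,\phi_i)$ for a countable open cover
$\{U_i\}$, and choose representatives of the transition arrows. The cocycle
condition provides 2-isomorphisms on triple overlaps. By uniqueness they
satisfy the coherence condition on quadruple overlaps. So the stacks $\cR_i$
glue to a stack $\cR$, which contains them as open substacks and is therefore
differentiable. The $V$-bundles, the homomorphisms $\nu$, the symplectic
forms, the moment maps and the $\phi_i$ glue as well.

The resulting action is proper. Indeed, the map $R_1/Q\to R_0\times R_0$ is
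separated and proper over the preimage of each $U_i\times U_i$. It has empty
fibres over the set of pairs with distinct images in $W$, and this set is
open because $W$ is Hausdorff. These open sets cover $R_0\times R_0$. The
remaining conditions of Definition~\ref{def:toric} are local. So $\fT$ is a
stack.

On a corner, $\cG$ is given by data $(E,e)$, and $\cM(U,E,e)$ is an object of
$\fT(U)$. Any object is locally a local model, by
Proposition~\ref{prop:normal}. Its equivalence $\phi$ is then given by some
$\alpha$, and $\Phi_{\alpha,0}$ defines an arrow from it to $\cM(U,E,e)$.
Thus $\fT$ is locally non-empty, and any two objects are locally isomorphic.

If $\langle f,d\psi\rangle$ is closed, translation of the $V$-bundle by $f$,
with $\tau=\id$, is an automorphism of every object. It commutes with all
arrows. Conversely, an automorphism of $\cM(U,E,e)$ in $\fT(U)$ is
represented by a pair $(\Phi_{\alpha,f},\tau)$, where $\tau$ is an element
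$\gamma\in E$ with $\gamma\alpha\gamma^{-1}=\id$. By
Proposition~\ref{prop:iso}(2) this automorphism equals the translation by
$f-\partial\gamma$. Finally, a 2-isomorphism compatible with
$\tau=\tau'=\id$ has $\gamma=1$, so distinct translations are distinct
arrows.
\end{proof}

\begin{lemma}\label{lem:interior}
The class $\kappa$ is a bijection from the set of isomorphism classes of
$\fT(W^\circ)$ to $H^2(W^\circ;\R)$.
\end{lemma}

\begin{proof}
Call a principal $V$-bundle over $\cG$ \emph{admissible} if its cocycle
restricts to $\partial$ on $Q$. Up to isomorphism, an object of
$\fT(W^\circ)$ is an admissible bundle with a symplectic form whose moment
map is $\psi$.

Over a contractible open set $U$ with $\cG|_U=U\times BE$, an admissible
bundle is given by a family of homomorphisms $E\to V$ extending $\partial$.
There is only one such family. So the bundle is isomorphic to
$[(V\times U)/E]$, and its automorphisms are the smooth maps $U\to V$. Thus
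admissible bundles form a gerbe banded by the fine sheaf of $V$-valued
functions. Hence there is exactly one admissible bundle over $\cG$, up to
isomorphism. Fix it, together with a connection $\theta$.

Locally the closed forms with moment map $\psi$ are the forms
$\langle dv\wedge d\xi\rangle+\sigma$, with $\sigma$ a closed 2-form on $U$.
All of them are non-degenerate. So globally the symplectic forms in question
are
\[
\omega_\beta=-d\langle\psi,\theta\rangle+\beta,
\]
where $\beta$ is any closed 2-form on $W^\circ$. The invariant $\kappa$ of
$\omega_\beta$ is $[\beta]$. Translation by $f:W^\circ\to V$ pulls
$\omega_\beta$ back to $\omega_{\beta+d\langle f,d\psi\rangle}$, and
$d\langle f,d\psi\rangle$ runs through all exact 2-forms. The lemma follows.
\end{proof}

We can now prove the main result.

\begin{theorem}[classification]\label{thm:main}
The orbital moment map of a symplectic toric $\bG$-stack is a simple local
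embedding. For every simple local embedding $\psi:W\to V^*$, the assignment
$\cX\mapsto(\cG(\cX),\kappa(\cX))$ is a bijection
\[
\left\{\begin{array}{c}\text{isomorphism classes of symplectic}\\
\text{toric $\bG$-stacks over $\psi$}\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\text{equivalence classes of}\\
\text{marked gerbes on $W$}\end{array}\right\}\times H^2(W;\R).
\]
\end{theorem}

\begin{proof}
The first assertion is part of Proposition~\ref{prop:normal}. Fix a marked
gerbe $\cG$. The sequence $0\to\R\to C^\infty\to\Ocl\to0$ is exact by the
Poincar\'e lemma on corners, and $C^\infty$ is fine. So
$H^i(\cdot\,;\Ocl)\cong H^{i+1}(\cdot\,;\R)$ for $i\ge1$, compatibly with
restriction. By \eqref{eq:restrict},
\begin{equation}\label{eq:Ocl}
H^i(W;\Ocl)\to H^i(W^\circ;\Ocl)\quad\text{is an isomorphism for $i=1,2$.}
\end{equation}

A gerbe banded by a sheaf of abelian groups has a class in $H^2$ of that
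sheaf, which vanishes exactly when there is a global object. In that case the
isomorphism classes of global objects form a torsor under $H^1$. Both
statements are compatible with restriction to open sets \cite{Gi}. We apply
them to $\fT$, using Lemma~\ref{lem:gerbe}. By Lemma~\ref{lem:interior} the
class of $\fT$ vanishes on $W^\circ$, so by \eqref{eq:Ocl} it vanishes on
$W$. By \eqref{eq:Ocl} again, restriction $\fT(W)\to\fT(W^\circ)$ is a
bijection on isomorphism classes. Hence $\kappa$ is a bijection from the
isomorphism classes of $\fT(W)$ to $H^2(W;\R)$.

This proves that the map in the theorem is surjective. Suppose that $\cX$ and
$\cX'$ have equivalent marked gerbes and the same class $\kappa$. Choose
equivalences $\phi$ and $\phi'$ of their marked gerbes with a single $\cG$.
The class $\kappa$ does not depend on these choices. So $(\cX,\phi)$ and
$(\cX',\phi')$ are isomorphic in $\fT(W)$, and in particular $\cX\cong\cX'$
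over $\psi$.
\end{proof}

\begin{remark}
The right-hand side is purely topological, and can be listed by the methods
of \cite{Gi}. For example, let $W$ be connected and simply connected. Then
the band of $\cG$ is constant, and marked gerbes correspond to isomorphism
classes of triples: a $Q$-group $E$, a class in $H^2(W;Z(E))$, and elements
$e_F\in Z(E)$ with $\partial e_F$ an inward normal to $F$.
\end{remark}

\begin{empt}\textbf{Proper moment maps.}\quad
A \emph{simple polyhedral set} is a non-empty closed convex set
$\Delta\subset V^*$ whose inclusion is a simple local embedding. It may be
unbounded and may have infinitely many facets. A \emph{decoration} of
$\Delta$ is a $Q$-group $E$ with an element $e_F\in Z(E)$ for each facet $F$,
such that $\partial e_F$ is a non-zero inward normal to $F$. Two decorations
are isomorphic if some isomorphism of $Q$-groups matches the elements $e_F$.
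\end{empt}

\begin{theorem}\label{thm:proper}
Non-empty connected symplectic toric $\bG$-stacks with proper orbital moment
map are classified, up to isomorphism, by simple polyhedral sets $\Delta$
with an isomorphism class of decorations. If $\Delta$ has finitely many
facets, the stack corresponding to $(\Delta,E,(e_F))$ is the symplectic
quotient $\cM(\Delta,E,e)$ of \ref{models}.
\end{theorem}

\begin{proof}
We use the local-to-global principle \cite{BK}. Let a proper map from a
connected Hausdorff space to $V^*$ be, near each point, convex and open onto
its image. Then it has convex image and connected fibres, and it is open onto
its image. A homeomorphism onto a corner satisfies the local hypothesis, so
this applies to $\psi$. The fibres of $\psi$ are also discrete. So $\psi$ is
a homeomorphism onto a closed convex set $\Delta$.

Now $H^2(\Delta;\R)=0$, and marked gerbes on the convex set $\Delta$ are
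decorations. The first assertion follows from Theorem~\ref{thm:main}. For the
second, let $J$ be the set of facets and choose $\lambda_F$ so that $\ell_F$
vanishes on $F$. Then $\Delta=\{\ell_F\ge0\text{ for all }F\}$, and
\eqref{eq:regular} holds because $\Delta$ is simple. By \eqref{eq:shrink} the
marked gerbe of $\cM(\Delta,E,e)$ is the given decoration.
\end{proof}

\begin{example}
Let $p$ be a prime. Let $E$ be generated by $x$ and $y$, subject to the
relations that $[x,y]$ is central and $[x,y]^p=1$. Let
$Q=\langle x^p,y^p\rangle$, embedded in $V=\R^2$ as the standard lattice.
Decorate the unit square by $x^{\pm p}$ and $y^{\pm p}$. The resulting stack
is compact and DM, and its generic inertia group is $\ker\partial=\Z/p$.
Although this group is abelian, the generic orbit $[V/E]$ has non-abelian
fundamental group. So this is not one of the stacks with $E=Q$. Nor is it
toric in the sense of \cite{LM}, because the subgroup
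$\partial E/Q=(\Z/p)^2$ of the torus acts trivially on the coarse space.
\end{example}

\section{Symplectic toric DM stacks and quotients of $\C^N$}\label{sec:DM}

In this section $Q=\Lambda$ is a lattice and $G=V/\Lambda$ is a compact
torus. Following \cite[Definition~5.1]{LM}, a \emph{symplectic toric DM
stack} is a $2n$-dimensional symplectic DM stack with a Hamiltonian
$G$-action which is effective on the coarse space. All stacks below are
non-empty and connected, and come with a choice of moment map.

\begin{empt}\textbf{Effective actions.}\label{effective}\quad
By Lemma~\ref{lem:compact}, a symplectic toric DM stack is a symplectic toric
$\bG$-stack. Conversely, every symplectic toric $\bG$-stack is DM. By
\eqref{eq:interior}, the $G$-orbits in its coarse space over the dense
connected set $W^\circ$ are copies of $V/\partial E$. So the action on the
coarse space is effective if and only if $\partial E=\Lambda$. In that case
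\[
E=\Gamma\times\Lambda,\qquad \Gamma=\ker\partial .
\]
The group $\Gamma$ is finite, and it is the generic inertia group of $\cX$.
Isomorphisms of $\Lambda$-groups respect this decomposition. A marking has
the form
\[
e_F=(\zeta_F,b_F),\qquad \zeta_F\in Z(\Gamma),\qquad b_F=m_Fu_F,
\]
where $u_F\in\Lambda$ is the primitive inward normal and $m_F$ is a positive
integer. In particular all facets are rational.
\end{empt}

\begin{theorem}\label{thm:DM}
Let $\psi:W\to V^*$ be a simple local embedding with rational facets and with
$W$ connected. Isomorphism classes of symplectic toric DM stacks over $\psi$
correspond bijectively to the following independent data:
\begin{enumerate}
\item a positive integer $m_F$ for each facet $F$;
\item a class in $H^2(W;\Lambda\times\R)$;
\item an equivalence class of pairs $(\mathcal H,(\zeta_F))$, where
$\mathcal H$ is a gerbe over $W^\circ$ locally of the form $U\times B\Gamma$
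with $\Gamma$ finite, and $\zeta_F$ is a section of its centre over $F$.
\end{enumerate}
In particular, compact connected symplectic toric DM stacks are classified by
rational simple polytopes with labels $m_F$, together with an isomorphism
class of finite groups $\Gamma$ equipped with an element
$\zeta_F\in Z(\Gamma)$ for each facet.
\end{theorem}

\begin{proof}
By \ref{effective} we have to list the marked gerbes $\cG$ with isotropy
$\Gamma\times\Lambda$. Let $\mathcal H$ and $\mathcal L$ be obtained from
$\cG$ by dividing the arrows by $\Lambda$ and by $\ker\partial$ respectively.
The natural map $\cG\to\mathcal H\times_{W^\circ}\mathcal L$ is an
equivalence, because it is one locally. Equivalences of $\cG$ induce
equivalences of both factors, and conversely. The gerbe $\mathcal L$ is
banded by $\Lambda$, so it is classified by a class in $H^2(W;\Lambda)$. A
marking of $\cG$ is a family of pairs $(\zeta_F,m_F)$. Now apply
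Theorem~\ref{thm:main}. The last assertion follows from
Theorem~\ref{thm:proper}.
\end{proof}

\begin{example}
Let $n=2$, and let $W$ be a closed rational half-plane with one interior
point removed. Then $H^2(W;\Lambda\times\R)=0$, and the data in (3) with
isotropy $\Gamma$ are the pairs in $\mathrm{Out}(\Gamma)\times Z(\Gamma)$,
modulo the action of $\mathrm{Out}(\Gamma)$. The quaternion group has outer
automorphism group $S_3$ and centre $\{\pm1\}$. So for each label there are
exactly six toric DM stacks over $W$ with this generic inertia group.
\end{example}

\begin{empt}\textbf{The Lerman--Malkin quotients.}\label{LMquot}\quad
The input of \cite[Theorem~5.4]{LM} is an extension
$1\to\Gamma\to\widehat T\to T^N\to1$ with $\Gamma$ finite, a closed subgroup
$A\subset T^N$ with preimage $\widehat A$ in $\widehat T$, and a regular
value $a$ of the moment map $\mu_A:\C^N\to\mathfrak a^*$. The output is the
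stack
\[
\C^N/\!\!/_a\widehat A=[\mu_A^{-1}(a)/\widehat A]
\]
with its residual action of $G=T^N/A$. We identify it with one of our models.

The identity component of $\widehat T$ centralizes $\Gamma$. So the elements
$\zeta_j=\exp\epsilon_j$ lie in $Z(\Gamma)$, and
\[
\widehat T=(\Gamma\times\R^N)\Big/\Big\{\Big(\prod\zeta_j^{-m_j},\,m\Big)\
\Big|\ m\in\Z^N\Big\}.
\]
Conversely, any $N$ central elements define an extension by this formula.
Giving $A$ and an identification $T^N/A\cong G$ is the same as giving vectors
$b_1,\dots,b_N\in\Lambda$ which span $V$, namely the images of the
$\epsilon_j$. Choose $\lambda\in(\R^N)^*$ with $\lambda|_{\mathfrak a}=-a$.
This choice fixes the additive constant in the residual moment map.

Apply \ref{models} with $E=\Gamma\times\Lambda$, $e_j=(\zeta_j,b_j)$ and
$U=\Delta=\{\ell_j\ge0\text{ for all }j\}$. Since the $b_j$ span $V$, the
projection $(\xi,z)\mapsto z$ identifies $S$ with $\mu_A^{-1}(a)$. The value
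$a$ is regular exactly when $A$ acts locally freely on this level, and this
is condition \eqref{eq:regular}. We have $K/\Lambda=\widehat T$, so
$\cM(\Delta,E,e)=[(G\times S)/\widehat T]$. This is the presentation by which
the $G$-action on the quotient is defined in \cite[\S4]{LM}. On the slice
$\{1\}\times S$ our form is the restriction of $\omega_{\C^N}$. Thus
\begin{equation}\label{eq:LM}
\C^N/\!\!/_a\widehat A\ \cong\
\cM\big(\Delta,\ \Gamma\times\Lambda,\ (\zeta_j,b_j)\big).
\end{equation}
By \eqref{eq:regular}, each $\ell_j$ either vanishes on a facet of $\Delta$,
with different indices giving different facets, or is positive on $\Delta$.
By \eqref{eq:shrink} the indices of the second kind may be discarded.
\end{empt}

\begin{theorem}\label{thm:converse}
For a connected symplectic toric DM stack $\cX$ the following conditions are
equivalent:
\begin{enumerate}
\item $\cX$ is isomorphic to a Lerman--Malkin quotient
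$\C^N/\!\!/_a\widehat A$;
\item the moment map is proper on the coarse space of $\cX$, and the set of
$G$-fixed points in the coarse space is finite and non-empty.
\end{enumerate}
They hold whenever $\cX$ is compact. Two Lerman--Malkin quotients are
isomorphic if and only if they have the same $\Delta$ and the same vectors
$b_F$, and some isomorphism $\Gamma\to\Gamma'$ sends $\zeta_F$ to $\zeta'_F$
for every facet $F$.
\end{theorem}

\begin{proof}
Since $G$ is compact, $\mu$ is proper on the coarse space if and only if
$\psi$ is proper. In a local model, the fibre of the coarse space over the
centre is $V/\rho(K)$, a torus of dimension $n-k$. So the fixed points
correspond to the vertices of $W$, that is, to its points of codimension $n$.

Assume (1). By \eqref{eq:LM}, $W=\Delta$ is closed in $V^*$ and is cut out by
finitely many inequalities. It contains no line, because the $b_j$ span $V$.
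So it has at least one vertex and only finitely many. This gives (2).

Assume (2). By Theorem~\ref{thm:proper}, $W$ is a simple polyhedral set
$\Delta$. It has a vertex, so it contains no line. Hence the closure of every
facet has an extreme point, which is a vertex of $\Delta$. There are finitely
many vertices, and each lies in the closure of exactly $n$ facets. So the
number $N$ of facets is finite. The normals at any one vertex span $V$. By
Theorem~\ref{thm:proper} and \ref{effective},
$\cX\cong\cM(\Delta,\Gamma\times\Lambda,(\zeta_F,b_F))$. By \ref{LMquot} this
is a Lerman--Malkin quotient.

If $\cX$ is compact then $\psi$ is proper and $\Delta$ is a polytope, so (2)
holds. The last assertion follows from \eqref{eq:LM} and
Theorem~\ref{thm:proper}.
\end{proof}

\begin{empt}\textbf{Triviality of the gerbe.}\quad
Let $\cX=\cM(\Delta,\Gamma\times\Lambda,(\zeta_F,b_F))$, where $\Delta$ has
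finitely many facets, and let $\cO=\cM(\Delta,\Lambda,(b_F))$. Put
$P=V\times S$ and $\bar K=K/\Gamma$. Then $\cX=[P/K]$ is a gerbe with
isotropy $\Gamma$ over the effective orbifold $\cO=[P/\bar K]$. In the next
statement the morphisms are not required to be equivariant.
\end{empt}

\begin{proposition}\label{prop:trivial}
The gerbe $\cX\to\cO$ has a section if and only if there is a homomorphism
$\sigma:\Lambda\to\Gamma$ with $\sigma(b_F)=\zeta_F$ for all $F$. It is
equivalent to $\cO\times B\Gamma$ over $\cO$ if and only if $\sigma$ can be
chosen with values in $Z(\Gamma)$.
\end{proposition}

\begin{proof}
The set where no $z_F$ vanishes is $\Delta^\circ\times T^J$. Its complement
in $S$ is a finite union of submanifolds of codimension two. So $S$ is
connected, and $\pi_1(S)$ is generated by orbits of the coordinate circles.
Each of these circles has a fixed point in $S$, so its orbits are
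null-homotopic. Hence $P$ is connected and simply connected.

The pullback of the gerbe to $P$ is $P\times B\Gamma$, and every principal
$\Gamma$-bundle over $P$ is trivial. So any section is induced by a groupoid
morphism $\bar K\ltimes P\to K\ltimes P$ which is the identity on $P$ and
splits the projection. Since $P$ is connected and $\Gamma$ is discrete, this
morphism comes from a splitting $\bar K\to K$ of Lie groups. Conversely, a
splitting gives a section. In the same way, equivalences
$\cO\times B\Gamma\to\cX$ over $\cO$ come from isomorphisms
$\bar K\times\Gamma\to K$ over $\bar K$. Such an isomorphism exists exactly
when some splitting has image centralizing $\Gamma$.

A splitting is the identity on Lie algebras, so it sends
$b_F=\exp\epsilon_F\in\bar K$ to $e_F\in K$. Its restriction to $\Lambda$ is
therefore $q\mapsto(\sigma(q),q)$, with $\sigma$ as in the statement.
Conversely, every such $\sigma$ defines a splitting, by the definition of
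$K$. The image centralizes $\Gamma$ if and only if $\sigma$ is central.
\end{proof}

\begin{example}
If $\Gamma$ has trivial centre, every compact connected toric DM stack with
generic inertia group $\Gamma$ is a product $\cO\times B\Gamma$. For an
example of a different kind let $\Lambda=\Z$ and $\Delta=[0,1]$, with $b_0=2$
and $b_1=-2$. Let $\Gamma$ be the quaternion group and $\zeta_0=\zeta_1=-1$.
The homomorphism $\sigma(1)=\mathbf i$ satisfies the condition of
Proposition~\ref{prop:trivial}, and no central homomorphism does. So this
Lerman--Malkin quotient is a gerbe which has a section but is not a product.
By the proposition, this cannot happen when $\Gamma$ is abelian.
\end{example}

\begin{thebibliography}{FMN}

\bibitem[BK]{BK} C. Bjorndahl and Y. Karshon, \emph{Revisiting
Tietze--Nakajima: local and global convexity for maps}, Canad. J. Math.
\textbf{62} (2010); arXiv:math/0701745.

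\bibitem[BCS]{BCS} L. Borisov, L. Chen and G. Smith, \emph{The orbifold Chow
ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18}
(2005), 193--215.

\bibitem[CS]{CS} M. Crainic and I. Struchiner, \emph{On the linearization
theorem for proper Lie groupoids}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46}
(2013); arXiv:1103.5245.

\bibitem[De]{De} T. Delzant, \emph{Hamiltoniens p\'eriodiques et images
convexes de l'application moment}, Bull. Soc. Math. France \textbf{116}
(1988), 315--339.

\bibitem[Du]{Du} J. J. Duistermaat, \emph{On global action-angle
coordinates}, Comm. Pure Appl. Math. \textbf{33} (1980), 687--706.

\bibitem[FMN]{FMN} B. Fantechi, E. Mann and F. Nironi, \emph{Smooth toric
Deligne--Mumford stacks}, J. Reine Angew. Math. \textbf{648} (2010);
arXiv:0708.1254.

\bibitem[Gi]{Gi} J. Giraud, \emph{Cohomologie non ab\'elienne}, Grundlehren
der math. Wissenschaften 179, Springer, 1971.

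\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{Symplectic techniques
in physics}, Cambridge University Press, 1984.

\bibitem[Ho]{Ho} B. Hoffman, \emph{Toric symplectic stacks}, Adv. Math.
\textbf{368} (2020); arXiv:1903.05632.

\bibitem[HS]{HS} B. Hoffman and R. Sjamaar, \emph{Stacky Hamiltonian actions
and symplectic reduction}, with an appendix by C. Zhu, Int. Math. Res. Not.
(2021); arXiv:1808.01003.

\bibitem[Ji]{Ji} Y. Jiang, \emph{A note on finite abelian gerbes over toric
Deligne--Mumford stacks}, arXiv:0807.3285.

\bibitem[KL]{KL} Y. Karshon and E. Lerman, \emph{Non-compact symplectic toric
manifolds}, SIGMA \textbf{11} (2015), 055.

\bibitem[Le]{Le} E. Lerman, \emph{Categories of symplectic toric manifolds as
Picard stack torsors}, arXiv:0908.2783.

\bibitem[LM]{LM} E. Lerman and A. Malkin, \emph{Hamiltonian group actions on
symplectic Deligne--Mumford stacks and toric orbifolds}, arXiv:0908.0903.

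\bibitem[LT]{LT} E. Lerman and S. Tolman, \emph{Hamiltonian torus actions on
symplectic orbifolds and toric varieties}, Trans. Amer. Math. Soc.
\textbf{349} (1997), 4201--4230.

\bibitem[Mo]{Mo} M. Mol, \emph{On the classification of multiplicity-free
Hamiltonian actions by regular proper symplectic groupoids},
arXiv:2401.00570.

\bibitem[Pr]{Pr} E. Prato, \emph{Simple non-rational convex polytopes via
symplectic geometry}, Topology \textbf{40} (2001), 961--975.

\bibitem[Ro]{Ro} M. Romagny, \emph{Group actions on stacks and applications},
Michigan Math. J. \textbf{53} (2005), 209--236.

\bibitem[Sa]{Sa} H. Sakai, \emph{The symplectic Deligne--Mumford stack
associated to a stacky polytope}, arXiv:1009.3547.

\bibitem[Sch]{Sch} G. W. Schwarz, \emph{Smooth functions invariant under the
action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

\bibitem[Zu]{Zu} N. T. Zung, \emph{Proper groupoids and momentum maps:
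linearization, affinity, and convexity}, Ann. Sci. \'Ec. Norm. Sup\'er.
\textbf{39} (2006); arXiv:math/0407208.

\end{thebibliography}

\end{document}
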